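\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Rr}{\mathfrak R}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Entropy of exterior flows]{On the entropy of Navier--Stokes flows exterior to a translating and rotating obstacle at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
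We study the long-time dynamics of a viscous incompressible fluid outside a body which translates and rotates with arbitrarily large constant velocities. We show that the Ruelle--Lieb bound for the Kolmogorov--Sinai entropy, classical in bounded domains, holds in exterior domains, although these admit neither a Poincar\'e inequality nor a spectral gap. In the plane the result is unconditional: every finite-energy flow generates stationary statistics, and their entropy is at most $\mathcal E/(16\sqrt3\,\nu^2)$, where $\mathcal E$ is the mean dissipated power. In three dimensions the entropy is finite whenever Leray's regularity condition holds in time average. The proof uses no linearization. It rests on a differential inequality for the rate--distortion functional of an ensemble of solutions.
\end{abstract}
\maketitle

\section{Introduction}

Let $n=2$ or $3$. A rigid body $\mathcal B\subset\R^n$, the closure of a nonempty smooth bounded open set, moves with constant translational and angular velocities through a liquid which fills the connected domain $\Omega=\R^n\setminus\mathcal B$. In a frame attached to the body, and after the Mozzi--Chasles reduction when $n=3$, the velocity satisfies
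\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\nu\Delta u-\Rr\,\partial_1u-\omega\,\mathcal Su+u\cdot\nabla u+\nabla p=f,\quad \Div u=0\quad\text{in }\Omega\times(0,\infty),\\
&u|_{\partial\Omega}=u_*,\qquad u\to0\ \ (|x|\to\infty).
\end{aligned}\right.
\end{equation}
Here $\mathcal Su=(Qx)\cdot\nabla u-Qu$, where $Qx=x^\perp$ if $n=2$ and $Qx=e_1\times x$ if $n=3$. The constants $\nu>0$ and $\Rr,\omega\in\R$ are arbitrary. The fields $f$ and $u_*$ are smooth and independent of time, $f$ has bounded support, and $u_*$ has zero flux through each component of $\partial\Omega$. The no-slip condition corresponds to $u_*=\Rr e_1+\omega Qx$.

For small data in three dimensions the long-time behavior is well understood. A steady flow exists, and its stability follows from $L^p$-$L^q$ estimates of a linearized semigroup. We refer to Borchers--Miyakawa \cite{BM} for a body at rest, to Hishida--Shibata \cite{HS} for a rotating body, and to Li--Miao--Zheng \cite{LMZ} for the semigroup around a small steady flow past a body which both rotates and translates. The first bifurcations can be treated under spectral hypotheses \cite{G16,GN}. All these results concern a neighborhood of a steady state. At large Reynolds number the observed flow is far from any steady state, and the basic question is a different one: \emph{is the turbulence produced by a moving body a dynamics of finite complexity?}

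In a bounded domain the answer is classical. For plane flows, and for regular flows in space, Ruelle \cite{Ru} and Lieb \cite{Li} bounded the sum of the positive Lyapunov exponents, and with it the entropy, in terms of the energy dissipation. Bounds for the dimension of attractors are given in \cite{CFT}. The theory extends to unbounded domains if a Poincar\'e inequality \cite{Ro} or a damping term \cite{IPZ} keeps the essential spectrum away from the imaginary axis.

To the best of our knowledge there is no such result in an exterior domain. There are three obstructions.
\begin{enumerate}
\item[(i)] The essential spectrum of the linearized operator reaches the imaginary axis \cite{FN}. Hence infinitely many directions are not contracted exponentially.
\item[(ii)] The wake has infinite energy in the limit $t\to\infty$, even for steady flows \cite{Fi}. Long-time statistics therefore exist only in a local topology.
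\item[(iii)] In a local topology, information might enter from infinity. Already on noncompact manifolds this can make Ruelle's inequality fail \cite{Ri}, and spatially extended systems are expected to have finite entropy only per unit volume \cite{CE}.
\end{enumerate}
In this paper we prove that the Ruelle--Lieb bound holds nevertheless. No smallness, spectral condition or wake structure is assumed.

\subsection{Notations}
We write $B_r=\{|x|<r\}$, $\Omega_r=\Omega\cap B_r$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The unit of length is chosen so that $\mathcal B\subset B_1$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We denote by $Du$ the symmetric part of $\nabla u$, by $|Du|$ its Frobenius norm, and by $\PP$ the Leray projector of $\R^n$. Constants implied by $\lesssim$ depend only on the data of \eqref{NS}. Put
\[
V=\{v\in H^1(\R^n)^n:\ \Div v=0,\ v=0\text{ in }\mathcal B\}.
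\]
We fix a Hopf extension \cite[Chapters IX, X]{G11}. This is a smooth solenoidal field $U$ on $\overline\Omega$ with bounded support such that $U|_{\partial\Omega}=u_*$ and
\begin{equation}\label{hopf}
|(v\cdot\nabla U,v)|\le\tfrac\nu4\|\nabla v\|^2,\qquad v\in V.
\end{equation}

By a \emph{flow} we mean a weak solution $u$ of \eqref{NS}, with test fields in $C^\infty_{0,\sigma}(\Omega)$, such that for every $T>0$
\[
u-U\in L^\infty(0,T;L^2)\cap L^2(0,T;V),\qquad \K(u):=\|\nabla u\|_{L^2(\Omega)}^{2n-2}\in L^1(0,T).
\]
For $n=2$ the last condition is automatic, and Galerkin's method gives a flow for every initial value $u(0)-U$ in the $L^2$-closure of $V$. For $n=3$ it is Leray's regularity condition.

Flows are points of the Polish space $\X=L^2_{\rm loc}([0,\infty)\times\overline\Omega)$, on which time acts by the shifts $\sigma_tu=u(\cdot+t)$. For an integer $r\ge1$ let $\X_r=L^2((0,r)\times\Omega_r)$. Time averages are denoted by
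\[
\langle g(u)\rangle_T=\frac1T\int_0^Tg(u(t))\dd t,\qquad \mu_{u,T}=\frac1T\int_0^T\delta_{\sigma_tu}\dd t .
\]
The weak limits of $\mu_{u,T}$ as $T\to\infty$ are the stationary statistics of $u$; compare \cite{FMRT}. For a $\sigma_1$-invariant Borel probability $\mu$ on $\X$, $h(\mu)$ is the Kolmogorov--Sinai entropy of $\sigma_1$.

Finally, $\Sigma(u)$ is the sum of the absolute values of the negative eigenvalues of the matrix Schr\"odinger operator $-\nu\Delta+Du$ in $\Omega$ with Dirichlet condition. Equivalently,
\begin{equation}\label{Sigma}
\Sigma(u)=\sup\sum_j\Big(-\nu\|\nabla\phi_j\|^2-\int_\Omega\phi_j\cdot Du\,\phi_j\dd x\Big),
\end{equation}
where the supremum runs over finite, possibly empty, $L^2$-orthonormal families in $H^1_0(\Omega)^n$. The Lieb--Thirring inequalities give universal constants such that
\begin{equation}\label{LT}
\Sigma(u)\le c_n\nu^{-\frac n2}\int_\Omega|Du|^{1+\frac n2}\dd x,\qquad \Sigma(u)\le c_n'\nu^{3-2n}\K(u),\qquad c_2=\frac1{8\sqrt3};
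\end{equation}
see Lemma \ref{lem-LT}.

\subsection{Main results}

\begin{theorem}\label{TH1}
Let $n=2$ or $3$, let $u_k$ be flows and let $T_k\to\infty$. Assume that $\sup_k\langle\K(u_k)\rangle_{T_k}<\infty$. Then the measures $\mu_{u_k,T_k}$ have a weakly convergent subsequence. If $\mu_{u_k,T_k}\to\mu$, then $\mu$ is invariant under all the shifts and
\begin{equation}\label{main}
h(\mu)\le\liminf_{k\to\infty}\,\langle\Sigma(u_k)\rangle_{T_k}<\infty .
\end{equation}
In particular, $h(\mu)\le c_n\nu^{-n/2}\liminf_k\big\langle\int_\Omega|Du_k|^{1+n/2}\dd x\big\rangle_{T_k}$.
\end{theorem}

In the plane every flow satisfies the hypothesis. Let $\mathcal E(u)=2\nu\|Du\|^2$ be the dissipated power.

\begin{theorem}\label{TH2}
Let $n=2$. There is a constant $\mathcal E_*$, depending only on the data of \eqref{NS}, with the following properties.
\begin{enumerate}
\item[(1)] For every flow $u$ and every sequence $T_k\to\infty$, the measures $\mu_{u,T_k}$ have a convergent subsequence. If $\mu_{u,T_k}\to\mu$, then
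\begin{equation}\label{plane}
h(\mu)\le\frac1{16\sqrt3\,\nu^2}\liminf_{k\to\infty}\,\langle\mathcal E(u)\rangle_{T_k}\le\frac{\mathcal E_*}{16\sqrt3\,\nu^2}.
\end{equation}
\item[(2)] Given $E,r,\varepsilon>0$, let $\mathcal N(T)$ be the supremum of the cardinalities of families of flows such that $\|u_i(0)\|\le E$ and $\langle\|\nabla(u_i-u_j)\|^2_{L^2(\Omega_r)}\rangle_T\ge\varepsilon^2$ for $i\ne j$. Then
\[
\limsup_{T\to\infty}\frac1T\log\mathcal N(T)\le\frac{\mathcal E_*}{16\sqrt3\,\nu^2}.
\]
\end{enumerate}
\end{theorem}

The bound in (2) does not depend on the initial energy $E$, the observed region $\Omega_r$ or the resolution $\varepsilon$. There is also a topological statement in both dimensions.

\begin{theorem}\label{TH3}
Let $n=2$ or $3$ and $M>0$. Let $\mathcal A_M$ be the closure in $\X$ of the set of all flows with $\sup_{t\ge0}\int_t^{t+1}\K(u)\dd s\le M$. Then $\mathcal A_M$ is compact, $\sigma_t\mathcal A_M\subset\mathcal A_M$ for $t\ge0$, and the topological entropy of $\sigma_1$ on $\mathcal A_M$ is at most $c_n'\nu^{3-2n}M$.
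\end{theorem}

\begin{remark}
The constants $c_n$ and $c_n'$ do not depend on the shape or on the motion of the body. For a towed cylinder the mean dissipated power is at most the mean drag times the speed. Thus \eqref{plane} bounds the information produced by the whole flow, including the far wake, by a force measured on the body.
\end{remark}

\begin{remark}
We do not claim that flows stay bounded as $t\to\infty$, or that their limit sets have finite dimension. For $n=3$ our results are conditional on regularity, as they are in bounded domains.
\end{remark}

Let us sketch the proof. Consider a finite ensemble of flows and a resolution $\theta>0$. We split the ensemble into subensembles so as to minimize the information used plus the remaining variance divided by $2\theta$. Minimality forces the fluctuation in each subensemble to be sub-Gaussian with covariance at most $\theta$. The Reynolds--Orr identity for the fluctuation then shows that the minimum grows at a rate not exceeding the mean of $\Sigma(u)$, \emph{whatever the value of $\theta$}. This replaces linearization and removes obstruction (i).

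Because of (ii), the variance must be measured with a weight which decays beyond a large distance $L$. We build a weighted energy which is compatible with the pressure and with the boundary condition. The price is an energy flux at distance $L$, and this is where (iii) has to be faced. Sub-Gaussianity and a finite Dirichlet integral make the fluctuation small there. For $n=3$, a weight of parabolic shape gains a power of $L$. For $n=2$ the estimate is critical, and it closes only along suitably chosen radii, in the spirit of the good circles of Gilbarg--Weinberger \cite{GW}.

The information-theoretic ingredient has several precedents. The minimization is the Lagrangian form of Shannon's rate--distortion problem, and the covariance bound for its minimizers is familiar from the work of Rose \cite{Rose}. Decompositions of a measure into concentrated pieces at a controlled entropy cost were developed by Austin \cite{Au} and Eldan \cite{El}. Rate--distortion theory was used in dynamics by Lindenstrauss--Tsukamoto \cite{LTs}. For compact attractors, covering estimates which use only an energy inequality for differences appear in \cite{EI}. As far as we know, the differential inequality \eqref{key} and the far-field estimates are new.

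Section 2 constructs the weighted energy. Section 3 treats the decomposition of an ensemble, and Section 4 the flux. The entropy estimate is derived in Section 5, and Theorems \ref{TH1}--\ref{TH3} are proved in Section 6. Some auxiliary lemmas are collected in Section 7.

\section{A weighted energy in an exterior domain}

Let $V_1=\{\phi\in V:|x|\nabla\phi\in L^2\}$, with its natural norm. Cutting off at large radii and correcting the divergence with Bogovski\u\i's operator shows that $C^\infty_{0,\sigma}(\Omega)$ is dense in $V_1$. Every flow belongs to $L^4(0,T;L^4)$. Hence $v=u-U$ has a derivative $v'\in L^2(0,T;V_1')$, given by
\begin{equation}\label{weak}
\langle v',\phi\rangle=-\nu(\nabla v,\nabla\phi)+\Rr(\partial_1v,\phi)-\omega(v,\mathcal S\phi)+(u\otimes u,\nabla\phi)+(F,\phi),
\end{equation}
where $F=f+\nu\Delta U+\Rr\partial_1U+\omega\mathcal SU$.

Fix a smooth nonincreasing function $\varrho$ with $\varrho=1$ on $[0,1]$ and $\varrho(s)=s^{-9/4}$ for $s\ge2$. For $L\ge8$ set
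\[
\rho(x)=\varrho(|\Lambda x|),\qquad
\Lambda x=\begin{cases}x/L,&n=2,\\ (x_1/L^2,\,x_2/L,\,x_3/L),&n=3.\end{cases}
\]
Then $\rho=1$ in $B_L$, $\rho$ is invariant under the rotations $e^{sQ}$, and
\begin{equation}\label{rho}
|\nabla\rho|\lesssim\frac{\rho}{L\langle\Lambda x\rangle},\qquad\text{and, if } n=3,\quad|\partial_1\rho|\lesssim\frac{\rho}{L^2\langle\Lambda x\rangle}.
\end{equation}
By Lemma \ref{lem-Hardy},
\begin{equation}\label{Hardy}
\|\rho^{1/2}v\|\le C_L\|\nabla v\|,\qquad v\in V.
\end{equation}

The field $\PP(\rho v)$ is not an admissible test field, because it does not vanish on the body. We now correct it in a symmetric way. Let $\chi\in C_0^\infty(B_2)$ be radial and equal to $1$ in $B_1$. For a smooth solenoidal field $a$ in $B_3$, put
\[
\mathcal Ta=\begin{cases}
\nabla^\perp\big(\chi\int_0^1a(sx)\cdot x^\perp\dd s\big),&n=2,\\[2pt]
\operatorname{curl}\big(\chi\int_0^1s\,a(sx)\times x\dd s\big),&n=3.
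\end{cases}
\]
Then $\mathcal Ta$ is solenoidal, is supported in $B_2$, and equals $a$ in $B_1$. Let $\Gamma$ be the fundamental solution of $\Delta$. For $|y|\ge4$ define $k(\cdot,y)=\mathcal T[\nabla\Gamma(\cdot-y)]$, so that
\begin{equation}\label{k}
|\nabla_x^a\nabla_y^bk(x,y)|\le C_{a,b}|y|^{1-n-b}.
\end{equation}
For $g\in L^2$ supported in $\{|y|\ge4\}$ and for $w\in L^2$, set
\[
\mathcal Cg=\int(g(y)\cdot\nabla_y)k(\cdot,y)\dd y,\qquad G_w(y)=\int k(x,y)\cdot w(x)\dd x .
\]
We have $(\mathcal Cg,w)=(g,\nabla G_w)$ and $\mathcal Cg=\mathcal T\PP g$. Therefore $(\PP-\mathcal C)g$ is solenoidal and vanishes in $B_1$. On solenoidal fields $w\in L^2(\R^n)^n$ we define
\[
Jw=w-(\PP-\mathcal C)\big[(1-\rho)(w-\nabla G_w)\big],\qquad \q(w,\tilde w)=(Jw,\tilde w),
\]
and we write $\q(w)=\q(w,w)$.

\begin{lemma}\label{lem-J}
The form $\q$ is symmetric, and
\begin{equation}\label{equiv}
\big|\q(w)-\|\rho^{1/2}w\|^2\big|\lesssim L^{-1}\|\rho^{1/2}w\|^2 .
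\end{equation}
The operator $J$ commutes with the rotations $e^{sQ}$ and is bounded from $V$ to $V_1$. For $w\in V$ we have $(w,\mathcal SJw)=0$ and
\begin{equation}\label{Jw}
Jw=\PP(\rho w)+\eta_w,\qquad \eta_w=\eta_w^1+\eta_w^2,
\end{equation}
where
\[
\eta_w^1=\mathcal C\big[(1-\rho)(w-\nabla G_w)\big],\qquad \eta_w^2=\PP\big[(1-\rho)\nabla G_w\big]=\PP(G_w\nabla\rho).
\]
Moreover,
\begin{equation}\label{Cw}
\mathcal C[(1-\rho)w]=\int(w\cdot\nabla\rho)(y)\,k(\cdot,y)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
The definition gives \eqref{Jw}, and also the symmetric expression
\[
\q(w,\tilde w)=(w,\tilde w)-\int(1-\rho)(w-\nabla G_w)\cdot(\tilde w-\nabla G_{\tilde w})\dd y.
\]
The $y$-gradients of $(1-\rho)G_w$ and of $(1-\rho)k(x,\cdot)$ lie in $L^2$ and are orthogonal to solenoidal fields. This yields \eqref{Cw}, the second formula for $\eta^2_w$, and
\[
\q(w)=\|\rho^{1/2}w\|^2+2\int G_w\,w\cdot\nabla\rho\dd y-\int(1-\rho)|\nabla G_w|^2\dd y.
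\]
Now \eqref{equiv} follows from \eqref{rho}, \eqref{k} and $\int_{|y|>L}\rho\,|y|^{2-2n}\dd y\lesssim1$.

If $w\in V$, then $Jw=w$ in $B_1$, so $Jw\in V$. The field $g=\rho w+G_w\nabla\rho$ satisfies $g,\,|x|\nabla g\in L^2$. Since $x_i\partial_j\PP g-\PP(x_i\partial_jg)$ is a bounded Fourier multiplier applied to $g$, the map $J:V\to V_1$ is bounded.

All the constructions commute with the unitary group $O_sw=e^{-sQ}w(e^{sQ}\cdot)$, whose generator is $\mathcal S$. As $J$ is symmetric, $s\mapsto(w,O_sJw)$ is even. Its derivative at $0$, namely $(w,\mathcal SJw)$, therefore vanishes.
\end{proof}

Let $u_1,\dots,u_N$ be flows and $v_i=u_i-U$. By Lemma \ref{lem-J} and mollification in time, $\q(v_i,v_j)$ is locally absolutely continuous and
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\q(v_i,v_j)=\langle v_i',Jv_j\rangle+\langle v_j',Jv_i\rangle\quad\text{for a.e. }t.
\end{equation}
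Given a probability vector $m$, let $u$ be the random flow equal to $u_i$ with probability $m_i$, and write
\begin{equation}\label{fluct}
\bar u=\E_mu,\qquad w=u-\bar u,\qquad z=\rho^{1/2}w,\qquad W=\bar u\otimes w+w\otimes\bar u+w\otimes w .
\end{equation}
The fields $w$, $z$ and $W$ are extended by zero to $\mathcal B$.

\begin{proposition}\label{pro-RO}
For all $t$ outside a null set which does not depend on $m$,
\begin{equation}\label{RO}
\frac12\frac{\mathrm d}{\mathrm dt}\E_m\q(w)=\E_m\Big[-\nu\|\nabla z\|^2-\int z\cdot D\bar u\,z\dd x\Big]+\F(m).
\end{equation}
Here $\F=\F_1+\F_2+\F_3$, with
\begin{align*}
\F_1&=\E_m\int\Big(\nu|\nabla\rho^{1/2}|^2-\frac\Rr2\partial_1\rho+\frac12u\cdot\nabla\rho\Big)|w|^2\dd x,\\
\F_2&=-\E_m\big(W,\nabla^2\Delta^{-1}(w\cdot\nabla\rho)\big),\\
\F_3&=\E_m\big[-\nu(\nabla w,\nabla\eta_w)+\Rr(\partial_1w,\eta_w)+(W,\nabla\eta_w)\big].
\end{align*}
\end{proposition}

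\begin{proof}
By \eqref{chain}, the left side equals $\E_m\langle w',Jw\rangle$. We subtract from \eqref{weak} its mean. The force cancels, and the rotation term vanishes by Lemma \ref{lem-J}. We have $u\otimes u-\E_m(u\otimes u)=W-\E_m(w\otimes w)$. The last term is deterministic and contributes nothing, since $\E_mJw=0$.

It remains to insert \eqref{Jw} and to use the identities
\begin{align*}
(\nabla w,\nabla\PP(\rho w))&=(\nabla w,\nabla(\rho w))=\|\nabla z\|^2-\int|\nabla\rho^{1/2}|^2|w|^2\dd x,\\
(\partial_1w,\PP(\rho w))&=-\frac12\int\partial_1\rho\,|w|^2\dd x,\\
\nabla\PP(\rho w)&=\nabla(\rho w)-\nabla^2\Delta^{-1}(w\cdot\nabla\rho),\\
(W,\nabla(\rho w))&=-(u\cdot\nabla w+w\cdot\nabla\bar u,\rho w)=\int\Big(\frac12|w|^2u\cdot\nabla\rho-z\cdot D\bar u\,z\Big)\dd x.\qedhere
\end{align*}
\end{proof}

\section{Decomposition of an ensemble of flows}

Let $H(m|\pi)=\sum_im_i\log(m_i/\pi_i)$ denote the relative entropy. A \emph{decomposition} of a probability vector $\pi$ is a finite convex combination $\pi=\sum_y\alpha_ym_y$ of probability vectors with all $\alpha_y>0$. It defines a random variable $Y$ with law $\alpha$, given which the index $i$ has law $m_Y$. The mutual information of $i$ and $Y$ is $\sum_y\alpha_yH(m_y|\pi)$.

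\begin{lemma}\label{lem-dec}
Let $X_1,\dots,X_N$ be points of a real Hilbert space, let $\pi$ be a strictly positive probability vector, and let $\theta>0$. Put
\[
\Phi(m)=H(m|\pi)+\frac1{2\theta}\Var_mX,\qquad\Var_mX=\E_m|X-\E_mX|^2.
\]
Then $\sum_y\alpha_y\Phi(m_y)$ attains its minimum over the decompositions of $\pi$. Every component $m$ of a minimizing decomposition satisfies
\begin{equation}\label{subG}
\E_me^{\ell(X-\E_mX)}\le e^{\theta\|\ell\|^2/2}
\end{equation}
for every bounded linear functional $\ell$.
\end{lemma}

\begin{proof}
The function $\Phi$ is continuous on the simplex, so the convex hull of its graph is compact. This gives a minimizer.

Let $m$ be one of its components, and let $m'$ be a probability vector supported in the support of $m$. For small $s>0$ we can write $m=sm'+(1-s)m_s$ with a probability vector $m_s$. Minimality gives $s\Phi(m')+(1-s)\Phi(m_s)\ge\Phi(m)$. Differentiating at $s=0$, we obtain $\Phi(m')-\Phi(m)-\Phi'(m)(m'-m)\ge0$, that is,
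\[
H(m'|m)\ge\frac1{2\theta}|\E_{m'}X-\E_mX|^2 .
\]
Choose $m_i'$ proportional to $m_ie^{\ell(X_i)}$. Then
\[
\log\E_me^{\ell(X-\E_mX)}=\ell(\E_{m'}X-\E_mX)-H(m'|m)\le\sup_{s\ge0}\Big(\|\ell\|s-\frac{s^2}{2\theta}\Big)=\frac{\theta\|\ell\|^2}2.\qedhere
\]
\end{proof}

In the rest of this section and in Section 4, the time is fixed and we use the notation \eqref{fluct}. We say that $m$ is \emph{$\theta$-concentrated} if
\[
\E_me^{(z,g)}\le e^{\theta\|g\|^2/2}\qquad\text{for all }g\in L^2(\R^n)^n .
\]
This property controls both the production term in \eqref{RO} and the size of $w$ at large distance.

\begin{lemma}\label{lem-prod}
If $m$ is $\theta$-concentrated and $0<\delta<\frac12$, then
\[
\E_m\Big[-(1-\delta)\nu\|\nabla z\|^2-\int z\cdot D\bar u\,z\dd x\Big]\le\theta\,\E_m\big[(1-2\delta)\Sigma(u)+\delta\,\Sigma(2u)\big].
\]
\end{lemma}

\begin{proof}
Expanding the exponentials gives $\E_m(z,g)^2\le\theta\|g\|^2$. Thus the covariance operator of $z$ is a finite sum $\sum_j\gamma_j\phi_j\otimes\phi_j$, where $0<\gamma_j\le\theta$ and the $\phi_j\in H^1_0(\Omega)^n$ are orthonormal in $L^2$. Put $P_a(\phi)=-\nu\|\nabla\phi\|^2-\int\phi\cdot Da\,\phi\dd x$. Discarding the negative terms, we get
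\[
\E_mP_a(z)=\sum_j\gamma_jP_a(\phi_j)\le\theta\,\Sigma(a)
\]
for every deterministic field $a$. The expression to be estimated is the mean of $(1-2\delta)P_{\bar u}(z)+\delta P_{2\bar u}(z)$. By \eqref{Sigma} the function $\Sigma$ is convex, so Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem-mom}
Let $m$ be $1$-concentrated. Let $A\subset\R^n$ have finite positive measure, and let $\tilde A$ be its $R$-neighborhood. Suppose that $\rho\ge1/\Theta$ in $\tilde A$ and $\E_m\|\nabla w\|^2_{L^2(\tilde A)}\le d$. Then
\[
\Big(\frac1{|A|}\E_m\int_A|w|^3\dd x\Big)^{1/3}\lesssim\Big(\frac{\Theta^{2/n}d}{|A|}\Big)^{\frac n{2n+4}}+\Theta^{1/2}R^{-n/2}.
\]
\end{lemma}

\begin{proof}
Replacing $d$ by $\max(d,\Theta|A|R^{-n-2})$ accounts for the second term. We may therefore assume that $r_0=(\Theta|A|/d)^{1/(n+2)}\le R$. The first term is then the number $\lambda$ defined by $\lambda^2=\Theta r_0^{-n}=r_0^2d/|A|$.

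For $x\in A$ and $r\le R$, let $w_r(x)$ be the mean of $w$ over the ball with center $x$ and radius $r$. Each component of $w_r(x)$ has the form $(z,g)$ with $\|g\|^2\lesssim\Theta r^{-n}$. Hence
\[
\E_m|w_r(x)|^{40}\lesssim(\Theta r^{-n})^{20},\qquad\text{while}\qquad\E_m\int_A|w-w_r|^2\dd x\le r^2d .
\]
For $s\ge1$ take $r=r_0s^{-3/5}$. With respect to the probability $m\otimes\mathrm dx/|A|$, Chebyshev's inequality bounds the measure of $\{|w|>2s\lambda\}$ by $C(s^{-16/5}+s^{12n-40})\lesssim s^{-16/5}$. Since $16/5>3$, the claim follows.
\end{proof}

\section{Behavior of the energy flux at large distance}

Throughout this section $m$ is $1$-concentrated and $\D=1+\E_m\|\nabla u\|^2$. We use repeatedly that $\E_m|\nabla w|^2\le\E_m|\nabla u|^2$ pointwise in $\Omega$. The constants do not depend on $L$ or on the ensemble.

\subsection{The case $n=2$}
Let $L=2^l$, $A_1=B_2$, and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge2$. Let $\tilde A_j$ be the $2^{j-2}$-neighborhood of $A_j$. We measure the dissipation near the scale $L$ by
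\[
\tau_l(u)=4^{-l}+\sum_{j\ge1}2^{-|j-l|/2}\|\nabla u\|^2_{L^2(\tilde A_j\cap\Omega)} .
\]
The sets $\tilde A_j$ have bounded overlap, so
\begin{equation}\label{sumtau}
\sum_{l\ge1}\tau_l(u)\lesssim1+\|\nabla u\|^2 .
\end{equation}

\begin{proposition}\label{pro-2}
If $n=2$, then $|\F(m)|\lesssim\big(l\,\D\,\E_m\tau_l(u)\big)^{1/2}+L^{-1/2}\D$.
\end{proposition}

\begin{proof}
Put $\kappa=L^{-1/2}(\E_m\tau_l(u))^{1/4}$ and $Z=(l\D)^{1/2}\kappa$. The first term of the claimed bound equals $L\kappa Z$. We have
\[
L^{-1}\le\kappa\lesssim L^{-1/2}\D^{1/4},\qquad l\kappa^2\lesssim Z .
\]

\textbf{Step 1. Size of the fluctuation.}
In $\tilde A_j$ the weight is comparable to $\rho_j=2^{-\frac94(j-l)_+}$. Let $a_j=(|A_j|^{-1}\E_m\int_{A_j}|w|^3)^{1/3}$. Lemma \ref{lem-mom} gives
\[
a_j\lesssim\big(\rho_j^{-1}4^{-j}2^{|j-l|/2}\,\E_m\tau_l(u)\big)^{1/4}+\rho_j^{-1/2}2^{-j}.
\]
Hence
\begin{equation}\label{aj}
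a_j\lesssim2^{l-j}\kappa\quad(j\le l),\qquad a_j\lesssim2^{(j-l)/4}\kappa\quad(j\ge l).
\end{equation}
The same lemma with $d=\D$ gives $a_1\lesssim\D^{1/4}$.

Set $b_j=((j\D)^{1/2}+a_j)a_j$ and $M=(1+|\bar u|+|w|)|w|$, so that $|w|+|W|\lesssim M$. By H\"older's inequality and Lemma \ref{lem-Hardy} applied to $\bar u-U$,
\begin{equation}\label{bj}
\Big(\frac1{|A_j|}\E_m\int_{A_j}M^{3/2}\dd x\Big)^{2/3}\lesssim b_j .
\end{equation}
From \eqref{aj} we get $4^{j-l}b_j\lesssim2^{j-l}Z+\kappa^2$ for $j\le l$, and $b_j\lesssim2^{(j-l)/2}Z$ for $j\ge l$. Consequently
\begin{equation}\label{Sk}
S_k:=\sum_{j\ge1}\min(4^{j-k},2^{k-j})\,b_j\lesssim2^{(k-l)/2}Z,\qquad k\ge l .
\end{equation}

\textbf{Step 2. The terms $\F_1$ and $\F_2$.}
Write $w\cdot\nabla\rho=\sum_{k>l}s_k$ with $s_k=1_{A_k}w\cdot\nabla\rho$, so that $|s_k|\lesssim\rho_k2^{-k}|w|$. Since $\rho$ is radial and $w$ is solenoidal in $\R^2$, we have $\int s_k\dd x=0$. Therefore, in $A_j$,
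\[
|\nabla^2\Delta^{-1}s_k|\lesssim\|s_k\|_{L^1}\begin{cases}4^{-k},&j\le k-3,\\ 2^{k-3j},&j\ge k+3.\end{cases}
\]
For $|j-k|\le2$ we use instead the boundedness of $\nabla^2\Delta^{-1}$ in $L^3$. In all cases \eqref{bj} gives
\[
\E_m\big|(1_{A_j}W,\nabla^2\Delta^{-1}s_k)\big|\lesssim\rho_k2^ka_k\min(4^{j-k},2^{k-j})\,b_j .
\]
The contribution of $A_k$ to $\F_1$ is $O(\rho_k2^ka_kb_k)$, and it vanishes for $k\le l$. By \eqref{aj} and \eqref{Sk},
\[
|\F_1|+|\F_2|\lesssim\sum_{k>l}\rho_k2^ka_kS_k\lesssim L\kappa Z\sum_{k>l}2^{(-\frac94+1+\frac14+\frac12)(k-l)}\lesssim L\kappa Z .
\]

\textbf{Step 3. The term $\F_3$.}
Integration by parts gives
\[
|\F_3|\lesssim\E_m\int M\big(|\nabla\eta_w|+|\nabla^2\eta_w|\big)\dd x .
\]
The field $\eta_w^1$ is supported in $B_2$. By \eqref{k} and \eqref{Cw},
\[
\big(\E_m\|\eta_w^1\|_{C^2}^3\big)^{1/3}\lesssim\sum_{k>l}\rho_ka_k+L^{-2}a_1\lesssim\kappa .
\]
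Its contribution is thus $O(\kappa b_1)=O(L^{-1/2}\D)$.

Next, $g=G_w\nabla\rho$ vanishes in $B_L$ and satisfies $|\nabla^ag|\le C_a\|w\|_{L^1(B_2)}\,\rho\,|y|^{-2-a}$. The kernel of $\nabla^a\PP$ is $O(|x|^{-2-a})$ away from the origin. After rescaling by $L$, this gives
\begin{equation}\label{eta2}
|\nabla\eta_w^2|+|\nabla^2\eta_w^2|\lesssim\|w\|_{L^1(B_2)}(L+|x|)^{-3}.
\end{equation}
The contribution of $\eta^2_w$ is therefore $O(a_1L^{-1}S_l)=O(\kappa Z)$.
\end{proof}

\subsection{The case $n=3$}

\begin{proposition}\label{pro-3}
If $n=3$, then $|\F(m)|\lesssim L^{-1/15}\big(1+\E_m\|\nabla u\|^4\big)$.
\end{proposition}

\begin{proof}
Let $A_0=\{|\Lambda x|<1\}$ and $A_k=\{2^{k-1}\le|\Lambda x|<2^k\}$ for $k\ge1$. The volume of $A_k$ is comparable to $8^kL^4$. We apply Lemma \ref{lem-mom} with $R=2^{k-2}L$, $\Theta=C2^{9k/4}$ and $d=\D$. It gives
\begin{align*}
a_k:=\Big(\frac1{|A_k|}\E_m\int_{A_k}|w|^3\dd x\Big)^{1/3}&\lesssim2^{-\frac{9k}{20}}L^{-\frac65}\D^{\frac3{10}}+2^{-\frac{3k}8}L^{-\frac32}\\
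&\lesssim2^{-\frac{3k}8}L^{-\frac65}\D^{\frac3{10}}.
\end{align*}
By \eqref{rho}, the first two terms of $\F_1$ are bounded by a constant times
\[
\sum_kL^{-2}2^{-13k/4}|A_k|a_k^2\lesssim L^{-2/5}\D^{3/5}.
\]

Put $\zeta=\langle\Lambda x\rangle^{-13/10}$ and $M=(|\bar u|+|w|)|w|$. Since $\|\bar u\|_{L^6}\lesssim\D^{1/2}$ and $\frac98<\frac54<\frac{13}{10}$,
\[
\big(\E_m\|\zeta M\|_{L^{3/2}}^{3/2}\big)^{2/3}\lesssim\sum_k2^{-\frac{13k}{10}}\big(\D^{\frac12}|A_k|^{\frac12}a_k+|A_k|^{\frac23}a_k^2\big)\lesssim L^{\frac45}\D^{\frac45}.
\]
Similarly,
\[
\big(\E_m\big\|\zeta^{-1}|\nabla\rho|\,w\big\|_{L^3}^3\big)^{1/3}\lesssim L^{-1}\sum_k2^{(\frac{13}{10}-\frac{13}4)k}|A_k|^{\frac13}a_k\lesssim L^{-\frac{13}{15}}\D^{\frac3{10}}.
\]
By Lemma \ref{lem-A1}, $\zeta^{3/2}=\langle\Lambda x\rangle^{-39/20}$ is a Muckenhoupt $A_1$ weight, uniformly in $L$. So $\nabla^2\Delta^{-1}$ is uniformly bounded in $L^{3/2}(\zeta^{3/2}\mathrm dx)$; see \cite[Chapter V]{St}. By H\"older's inequality, both $\F_2$ and the last term of $\F_1$ are bounded by a constant times the product of the two quantities above. This product is $O(L^{-1/15}\D^{11/10})$.

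Finally, \eqref{k} gives $\|\eta^1_w\|_{C^1}\lesssim L^{-1/2}\|w\|_{L^6}$, and $\|(1-\rho)\nabla G_w\|_{W^{1,p}}\lesssim L^{-1}\|w\|_{L^6}$ for $p=\frac32$ and $p=2$. Hence
\[
\|\eta_w\|_{H^1}+\|\nabla\eta_w\|_{L^{3/2}}\lesssim L^{-1/2}\|\nabla w\| .
\]
Since $\|W\|_{L^3}\lesssim\|u\|_{L^6}^2+\|\bar u\|_{L^6}^2$, we conclude that $|\F_3|\lesssim L^{-1/2}(1+\E_m\|\nabla u\|^3)$.
\end{proof}

\section{Entropy estimates}

The next proposition is a form of Ruelle's inequality for finite time and finite resolution. We write $I(\cdot\,;\cdot)$ for mutual information.

\begin{proposition}\label{pro-main}
There is a constant $C_0$, depending only on $n$ and $\nu$, with the following property. Let $\delta,\theta\in(0,\frac12)$ and $r,K\ge1$. Then there exists $C_*=C_*(\delta,\theta,r,K)$ such that, for every $T\ge2$ and every finitely-valued random flow $u$ with $\E\langle\K(u)\rangle_T\le K$, there is a finitely-valued random variable $Y$ for which $\hat u=\E(u\,|\,Y)$ satisfies
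\begin{equation}\label{RD}
\begin{aligned}
I(u;Y)&+\frac{\delta\nu}\theta\,\E\int_1^T\|\nabla(u-\hat u)\|_{L^2(\Omega_r)}^2\dd t\\
&\le T\big(\E\langle\Sigma(u)\rangle_T+C_0\delta K\big)+C_*\Big(1+\E\int_0^1\|\nabla u\|^2\dd t\Big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ take the distinct values $u_i$ with probabilities $\pi_i>0$.

\textbf{Step 1. Choice of $L$.}
Suppose that $\pi=\sum_y\alpha_ym_y$ and that every $m_y$ is $1$-concentrated at time $t$. Propositions \ref{pro-2} and \ref{pro-3} and the Cauchy--Schwarz inequality give $\sum_y\alpha_y|\F(m_y)|\le\beta_L(t)$, where
\[
\beta_L=C\begin{cases}\big(l\,\E(1+\K(u))\,\E\tau_l(u)\big)^{1/2}+L^{-1/2}\,\E(1+\K(u)),&n=2,\ L=2^l,\\[2pt]
L^{-1/15}\,\E(1+\K(u)),&n=3.\end{cases}
\]
This bound does not depend on the decomposition. We claim that $L\ge r$ can be chosen from a finite set, depending only on $\delta,\theta,r,K$, so that
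\begin{equation}\label{choice}
\int_0^T\beta_L\dd t\le\delta\theta T,\qquad\|\rho^{1/2}v\|^2\le(1+\delta)\q(v)\quad(v\in V).
\end{equation}

By \eqref{equiv}, the second inequality holds for all large $L$. If $n=3$, so does the first. If $n=2$, then \eqref{sumtau} shows that for any $l_1>l_0$ there is an $l\in[l_0,l_1]$ with
\[
l\,\E\langle\tau_l(u)\rangle_T\lesssim K\Big(\sum_{j=l_0}^{l_1}\frac1j\Big)^{-1}\le\frac K{\log(l_1/l_0)} .
\]
For this $l$ we have $\int_0^T\beta_L\dd t\lesssim KT\big((\log(l_1/l_0))^{-1/2}+2^{-l_0/2}\big)$. It suffices to take first $l_0$ and then $l_1$ large.

\textbf{Step 2. The rate--distortion functional.}
Choose $t_0\in(0,1)$ such that $\E\|\nabla u(t_0)\|^2\le\E\int_0^1\|\nabla u\|^2\dd t$. For $t\ge t_0$ and $v_i=u_i-U$, consider the points
\[
X_i(t)=\Big(v_i(t),\ \sqrt{2\delta\nu}\,\nabla(\rho^{1/2}v_i)\big|_{(t_0,t)\times\R^n}\Big)
\]
of the Hilbert space with norm $|(v,g)|^2=\q(v)+\|g\|^2_{L^2((t_0,t)\times\R^n)}$. Define
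\[
\mathcal I(t)=\min\sum_y\alpha_y\Big(H(m_y|\pi)+\frac1{2\theta}\Var_{m_y}X(t)\Big),
\]
where the minimum is taken over the decompositions of $\pi$. The trivial decomposition, together with \eqref{Hardy} and \eqref{equiv}, gives
\begin{equation}\label{start}
\mathcal I(t_0)\le C_*\Big(1+\E\int_0^1\|\nabla u\|^2\dd t\Big).
\end{equation}
We have $\Var_mX(t)=\frac12\sum_{i,j}m_im_jq_{ij}(t)$, where the functions $q_{ij}(t)=|X_i(t)-X_j(t)|^2$ are absolutely continuous. Thus $|\mathcal I(t)-\mathcal I(s)|\le\theta^{-1}\sum_{i,j}|q_{ij}(t)-q_{ij}(s)|$, and $\mathcal I$ is absolutely continuous too.

\textbf{Step 3. The differential inequality.}
Fix a time $t$ at which $\mathcal I$ and all the $q_{ij}$ are differentiable, with the derivatives given by \eqref{chain} and the fundamental theorem of calculus. Let $(\alpha_y,m_y)$ be a minimizer at this time.

By \eqref{choice}, the functional $(v,g')\mapsto(\rho^{1/2}v,g)$ has squared norm at most $(1+\delta)\|g\|^2$. By Lemma \ref{lem-dec}, every $m_y$ is therefore $(1+\delta)\theta$-concentrated, and in particular $1$-concentrated.

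If we keep this decomposition fixed and vary the time, we obtain a function which lies above $\mathcal I$ and touches it at $t$. The two derivatives agree at $t$. Hence \eqref{RO} gives
\[
\mathcal I'(t)=\frac1\theta\sum_y\alpha_y\Big(\E_{m_y}\Big[-(1-\delta)\nu\|\nabla z\|^2-\int z\cdot D\bar u\,z\dd x\Big]+\F(m_y)\Big),
\]
where $\bar u$ and $z$ are formed with $m_y$. Lemma \ref{lem-prod} and \eqref{LT} now yield
\begin{equation}\label{key}
\mathcal I'(t)\le\E\,\Sigma(u(t))+C\delta\,\E\,\K(u(t))+\theta^{-1}\beta_L(t)\qquad\text{for a.e. }t.
\end{equation}

Integrating \eqref{key} and using \eqref{choice} and \eqref{start}, we see that $\mathcal I(T)$ is at most the right side of \eqref{RD}. Let $Y$ be given by a minimizer at time $T$. Since $\q\ge0$ and $\rho=1$ in $B_r$, the left side of \eqref{RD} is at most $\mathcal I(T)$.
\end{proof}

The coefficient of $T$ in \eqref{RD} does not depend on $\theta$ or $r$. This allows us to pass to the entropy.

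\begin{proposition}\label{pro-ent}
Let $\mu$ be a $\sigma_1$-invariant probability on $\X$, and let $K\ge1$ and $h_*\ge0$. Suppose that for every integer $T\ge2$ there are finitely-valued random flows $u^k$, with laws converging weakly to $\mu$, such that
\[
\E\langle\K(u^k)\rangle_1\le K,\qquad\E\langle\K(u^k)\rangle_T\le K,\qquad\limsup_{k\to\infty}\E\langle\Sigma(u^k)\rangle_T\le h_* .
\]
Then $h(\mu)\le h_*$.
\end{proposition}

\begin{proof}
Consider finite Borel partitions $\xi$ of one of the spaces $\X_r$, whose atoms have $\mu$-null boundaries. We regard them also as partitions of $\X$. Using balls with $\mu$-null spheres, one finds an increasing sequence of such partitions which generates the Borel sets of $\X$. By \cite[Chapter 4]{Wa}, it suffices to show that $h(\mu,\xi)\le h_*$ for each of them.

Fix $\xi$ and $r$. For $\varepsilon>0$, let $Z_\varepsilon$ be the closed $\varepsilon$-neighborhood in $\X_r$ of the union of the boundaries of the atoms. Then $\mu(Z_\varepsilon)\to0$ as $\varepsilon\to0$. Fix $\delta,\theta\in(0,\frac12)$ and an integer $N$. Apply Proposition \ref{pro-main} to $u=u^k$ with $T=N+r$, and call $\Xi_k$ the right side of \eqref{RD}. Then
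\[
\limsup_{k\to\infty}\Xi_k\le Th_\delta+C_*(2+K),\qquad h_\delta:=h_*+C_0\delta K .
\]

For $1\le j\le N$, let $\xi_j$ and $\hat\xi_j$ be the atoms containing $\sigma_ju$ and $\sigma_j\hat u$. If they differ, then either $\sigma_ju\in Z_\varepsilon$ or $\|\sigma_j(u-\hat u)\|_{\X_r}>\varepsilon$. By Poincar\'e's inequality in $\Omega_r$ and by \eqref{RD},
\[
p_k:=\frac1N\sum_{j=1}^N\mathbb P(\xi_j\ne\hat\xi_j)\le\frac1N\sum_{j=1}^N\mathbb P(\sigma_ju\in Z_\varepsilon)+\frac{C_r\theta\,\Xi_k}{\delta\varepsilon^2N}.
\]
Each $\hat\xi_j$ is a function of $Y$. Fano's inequality \cite[Section 2.10]{CT} thus gives $H(\xi_j|Y)\le C_\xi\,\mathbb P(\xi_j\ne\hat\xi_j)^{1/2}$ for the conditional Shannon entropy. Hence
\[
H(\xi_1,\dots,\xi_N)\le I(u;Y)+\sum_{j=1}^NH(\xi_j|Y)\le\Xi_k+C_\xi N\sqrt{p_k}.
\]

Let $k\to\infty$. Since the boundaries are $\mu$-null, the left side tends to $H_\mu(\bigvee_{j=1}^N\sigma_j^{-1}\xi)$. Since $Z_\varepsilon$ is closed, $\limsup_k\mathbb P(\sigma_ju^k\in Z_\varepsilon)\le\mu(Z_\varepsilon)$. Dividing by $N$ and letting $N\to\infty$, we obtain
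\[
h(\mu,\xi)\le h_\delta+C_\xi\Big(\mu(Z_\varepsilon)+\frac{C_r\theta h_\delta}{\delta\varepsilon^2}\Big)^{1/2}.
\]
Now let $\theta$, $\varepsilon$ and $\delta$ tend to $0$, in this order.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{TH1}]
Let $K_0=1+\sup_k\langle\K(u_k)\rangle_{T_k}$. For each $r$ and $M$, Chebyshev's inequality gives
\[
\mu_{u_k,T_k}\Big\{u:\int_0^r\|\nabla u\|^2\dd t>M\Big\}\le\frac{rK_0}M+\frac r{T_k}.
\]
By Lemma \ref{lem-comp}, the marginals on each $\X_r$ are tight. Hence the measures are tight on $\X$, and a subsequence converges. The shifts are continuous, and $\sigma_t$ changes $\mu_{u_k,T_k}$ by at most $2t/T_k$ in total variation. So every limit $\mu$ is invariant.

Pass to a subsequence along which $\langle\Sigma(u_k)\rangle_{T_k}$ tends to its lower limit $h_*$. This number is finite by \eqref{LT}. Fix $T$, and let $s$ be uniformly distributed in $[0,T_k-T]$. The law of $\sigma_su_k$ tends to $\mu$. For $g=\K$ or $g=\Sigma$, and for $0<T'\le T$,
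\[
\E\langle g(\sigma_su_k)\rangle_{T'}\le\frac{T_k}{T_k-T}\langle g(u_k)\rangle_{T_k}.
\]
Both $\sigma_su_k\in\X$ and $\langle g(\sigma_su_k)\rangle_{T'}$ are continuous in $s$. We may therefore replace the law of $s$ by the uniform law on a sufficiently fine finite grid, with errors which tend to $0$ as $k\to\infty$. Proposition \ref{pro-ent} with $K=2K_0$ then gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
As $L\to\infty$, the operators $J$ are uniformly bounded in $V$ and converge strongly to the identity. Apply \eqref{chain} with $v_i=v_j=v=u-U$, recall that $(v,\mathcal SJv)=0$, and let $L\to\infty$. This gives the energy equality
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|^2+\nu\|\nabla v\|^2=-(v\cdot\nabla U,v)+(F-U\cdot\nabla U,v).
\]
The field $F-U\cdot\nabla U$ has bounded support and $v$ vanishes in $\mathcal B$. Together with \eqref{hopf}, this shows that the right side is at most $\frac\nu2\|\nabla v\|^2+C$. Hence there is an $\mathcal E_*$ such that every flow satisfies
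\begin{equation}\label{diss}
\int_0^T\mathcal E(u)\dd t\le2\nu\int_0^T\|\nabla u\|^2\dd t\le\mathcal E_*T+4\|v(0)\|^2 .
\end{equation}
By \eqref{LT}, $\Sigma(u)\le\mathcal E(u)/(16\sqrt3\,\nu^2)$. Assertion (1) now follows from Theorem \ref{TH1}.

To prove (2), we may assume $r\ge1$. Let $u$ be uniformly distributed on a family of $N$ flows as in the statement. By \eqref{diss}, Proposition \ref{pro-main} applies with $K=1+\mathcal E_*/\nu$ when $T$ is large. The right side of \eqref{RD} is at most $Th_\delta+C_1$, where
\[
h_\delta=\frac{\mathcal E_*}{16\sqrt3\,\nu^2}+C_0\delta K
\]
and $C_1$ does not depend on $T$ or on the family.

For large $T$, \eqref{diss} also gives $\int_1^T\|\nabla(u_i-u_j)\|^2_{L^2(\Omega_r)}\dd t\ge\varepsilon^2T/2$ for $i\ne j$. Estimate $u$ from $Y$ by the member of the family which is nearest to $\hat u$ in this seminorm. By \eqref{RD}, the probability of an error is at most
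\[
p=\frac{8\theta\,(Th_\delta+C_1)}{\delta\nu\varepsilon^2T}.
\]
Fano's inequality gives $(1-p)\log N\le I(u;Y)+\log2\le Th_\delta+C_1+\log2$. For small $\theta$ and large $T$ we have $p<1$. Take the supremum over the families, and let $T\to\infty$, $\theta\to0$ and $\delta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
Compactness follows from Lemma \ref{lem-comp}, and invariance from the continuity of the shifts. By the variational principle \cite[Chapter 8]{Wa}, it suffices to bound $h(\mu)$ for an ergodic $\sigma_1$-invariant probability $\mu$ on $\mathcal A_M$.

By the ergodic theorem there is a $u\in\mathcal A_M$ with $k^{-1}\sum_{j<k}\delta_{\sigma_ju}\to\mu$. Choose a flow $u_k$ in the set whose closure is $\mathcal A_M$, such that $\sigma_ju_k$ is within distance $1/k$ of $\sigma_ju$ in $\X$ for $0\le j<k$. Let $u^k=\sigma_ju_k$, with $j$ uniformly distributed in $\{0,\dots,k-1\}$. By \eqref{LT}, these random flows satisfy the hypotheses of Proposition \ref{pro-ent} with $K=1+M$ and $h_*=c_n'\nu^{3-2n}M$.
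\end{proof}

\section{Appendix}

\begin{lemma}\label{lem-LT}
The inequalities \eqref{LT} hold.
\end{lemma}

\begin{proof}
The matrix $Du$ has trace zero, so $Du\ge-\psi\,\mathrm{Id}$ with $\psi=\sqrt{(n-1)/n}\,|Du|$. Extend $\psi$ by zero. Then $\Sigma(u)\le n\sum_j|\lambda_j|$, where the $\lambda_j$ are the negative eigenvalues of the scalar operator $-\nu\Delta-\psi$ in $\R^n$.

For $n\ge2$ and $\gamma>0$, the Lieb--Thirring inequality \cite{LTh} states that
\[
\sum_j|\lambda_j|^\gamma\le L_{\gamma,n}\,\nu^{-n/2}\int\psi^{\gamma+n/2}\dd x .
\]
The choice $\gamma=1$ gives the first inequality in \eqref{LT}, and also the second when $n=2$. By \cite[Theorem 2]{DLL}, $L_{1,2}$ is at most $\pi/\sqrt3$ times its semiclassical value $1/(8\pi)$. This gives the value of $c_2$. For $n=3$, the choice $\gamma=\frac12$ yields
\[
\sum_j|\lambda_j|\le\Big(\sum_j|\lambda_j|^{1/2}\Big)^2\le C\nu^{-3}\|\psi\|^4 .\qedhere
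\]
\end{proof}

\begin{lemma}\label{lem-Hardy}
Let $v\in V$. If $n=2$ and the $A_j$ are as in Section 4.1, then
\[
\Big(\frac1{|A_j|}\int_{A_j}|v|^3\dd x\Big)^{1/3}\lesssim\sqrt j\,\|\nabla v\| .
\]
In both dimensions \eqref{Hardy} holds.
\end{lemma}

\begin{proof}
Let $n=2$. The mean of $v$ over $A_1$ is $O(\|\nabla v\|)$, because $v=0$ in $\mathcal B$. The means over $A_i$ and $A_{i+1}$ differ by $O(\|\nabla v\|_{L^2(A_i\cup A_{i+1})})$. The Cauchy--Schwarz and Sobolev--Poincar\'e inequalities give the first assertion. It implies \eqref{Hardy}, since $\frac94>2$. For $n=3$, use $\rho\in L^{3/2}$ and $\|v\|_{L^6}\lesssim\|\nabla v\|$.
\end{proof}

\begin{lemma}\label{lem-A1}
Let $n=3$ and $0<\gamma<2$. The mean of $\langle\Lambda x\rangle^{-\gamma}$ over any cube with sides parallel to the axes is at most $C_\gamma$ times its infimum over that cube.
\end{lemma}

\begin{proof}
The map $\Lambda$ sends the cube to a box $I\times Q'$, where $Q'$ is a square of some side $s$ and $|I|\le s$. If the box is at distance at least $s$ from the origin, then $\langle y\rangle^{-\gamma}$ is comparable to a constant on it. Otherwise its infimum is at least $c\langle s\rangle^{-\gamma}$, while its mean is at most $s^{-2}\int_{Q'}\langle y'\rangle^{-\gamma}\dd y'\le C_\gamma\langle s\rangle^{-\gamma}$.
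\end{proof}

\begin{lemma}\label{lem-comp}
For all $r$ and $M$, the flows with $\int_0^r\|\nabla u\|^2\dd t\le M$ form a precompact subset of $\X_r$.
\end{lemma}

\begin{proof}
Fix $L$ so large that $\q(v)$ is comparable to $\|\rho^{1/2}v\|^2$. Let $(\phi_i)$ be a sequence in $C^\infty_{0,\sigma}(\Omega)$ which is dense in $V$. For every $\varepsilon>0$ there is an $N$ such that
\begin{equation}\label{Ehr}
\|v\|_{L^2(\Omega_r)}\le\varepsilon\|\nabla v\|+N\sum_{i\le N}|\q(v,\phi_i)|,\qquad v\in V.
\end{equation}
Indeed, otherwise there would be $v_N\in V$ with $\|v_N\|_{L^2(\Omega_r)}=1$, $\|\nabla v_N\|\le1/\varepsilon$, and $\q(v_N,\phi_i)\to0$ for each $i$. By \eqref{Hardy}, $v_N$ would tend weakly to $0$ in the $\q$-completion of $V$, hence in $L^2(\Omega_r)$. This contradicts Rellich's theorem.

Now test \eqref{weak} with $J\phi_i$. We have $(v,\mathcal SJ\phi_i)=\q(v,\mathcal S\phi_i)$. If $n=3$, then $\nabla J\phi_i\in L^{3/2}$. If $n=2$, then $|\nabla J\phi_i|\le C_i\langle x\rangle^{-3}\le C_i'\rho$, by \eqref{Jw} and \eqref{eta2}. Using \eqref{Hardy} and Sobolev's inequality, we obtain for $v=u-U$
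\[
|\q(v,\phi_i)|+\Big|\frac{\mathrm d}{\mathrm dt}\q(v,\phi_i)\Big|\le C_i''\big(1+\|\nabla u\|^2\big).
\]
Thus, for each $i$, the functions $\q(v,\phi_i)$ are bounded in $W^{1,1}(0,r)$, and hence precompact in $L^2(0,r)$. Any sequence of the given flows has a subsequence along which these functions converge for every $i$. By \eqref{Ehr} applied to differences, this subsequence is Cauchy in $\X_r$.
\end{proof}

\end{document}
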